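\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ZH}{\mathbb{Z}[\tfrac12]}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title{On subgroups of amenable Hilbert-Schmidt stable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the finitely generated subgroups of amenable Hilbert-Schmidt stable (HS-stable) groups. They are exactly the finitely generated amenable groups that are maximally almost periodic. The overgroup can be chosen finitely generated and permutation stable as well. More generally, every finitely generated residually finite group, amenable or not, embeds in a finitely generated group all of whose traces and invariant random subgroups are limits of ones coming from finite quotients. We also show that, among finitely generated amenable groups, HS-stability passes neither to subgroups of index two nor to overgroups of index two.
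\end{abstract}

\maketitle

\section{Introduction}

Voiculescu \cite{Voiculescu} found unitary matrices that almost commute in operator norm but are far from every commuting pair. No such examples exist for the normalized Hilbert-Schmidt norm \cite{Glebsky}. One says that $\Z^2$ is \emph{Hilbert-Schmidt stable} (HS-stable): in this norm, its approximate representations are near genuine ones. For amenable groups, Hadwin and Shulman \cite{HS} turned the property into a statement about traces.

\medskip

{\it For an amenable group, HS-stability means that finite dimensional representations approximate every trace.}

\medskip

The criterion has been verified for finitely generated virtually nilpotent groups and many metabelian groups \cite{LV,ES}, for finitely generated groups $A\rtimes\Z$ with $A$ abelian \cite{Yaari}, and for B.\,H.~Neumann's groups and related diagonal products \cite{DLV}. Applied to the regular trace, it also gives a necessary condition.

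\medskip

{\it A subgroup of an amenable HS-stable group must be maximally almost periodic (MAP).}

\medskip

Eckhardt and Shulman asked whether every amenable MAP group is HS-stable \cite[Question 1.1]{ES}. Eckhardt \cite{Eckhardt} showed that the answer is no, even for finitely presented solvable linear groups. His obstruction differs from the failure of MAP in that it can disappear in a larger group: his basic example, which is not finitely generated, lies in an HS-stable Heisenberg group. So the original question survives in the following form.

\begin{question}[MAP implies HS-stable, up to embedding?]\label{q:embed}
Is every amenable MAP group a subgroup of an amenable HS-stable group?
\end{question}

The smallest way to change a group is by a finite index. Levit and Vigdorovich asked whether density of periodic measures, a dynamical counterpart of HS-stability, passes to subgroups of finite index \cite[Question 1]{LV}. For groups the question reads as follows.

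\begin{question}[Commensurability]\label{q:index}
Does HS-stability pass to subgroups of finite index? Does it pass to overgroups of finite index?
\end{question}

We answer both questions for finitely generated groups. Section \ref{sec:prelim} collects the tools. In Section \ref{sec:construction} we build an overgroup of a given residually finite group, and in Section \ref{sec:stability} we prove

\bigskip

{\bf Theorem \ref{thm:general}.} Every finitely generated residually finite group $G$ embeds in a finitely generated residually finite group $H$ such that every trace on $H$ is a limit of finite dimensional traces and every invariant random subgroup of $H$ is co-sofic. If $G$ is amenable, then so is $H$.

\bigskip

The theorem applies to the free group $F_2$, which itself has neither of the two approximation properties \cite{MIP,BCV}. For amenable groups it gives our main result.

\bigskip

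{\bf Theorem \ref{thm:main}.} A finitely generated group embeds in an amenable HS-stable group if and only if it is amenable and MAP. In that case it embeds in a finitely generated amenable group that is both HS-stable and permutation stable.

\bigskip

Thus no finitely generated subgroup of an amenable group can by itself rule out HS-stability, unless it fails to be MAP. Eckhardt's finitely presented counterexamples, all polycyclic groups and all finitely generated metabelian groups occur inside finitely generated amenable HS-stable groups. This includes $\Z[\tfrac16]\rtimes\Z^2$, whose own stability is tied to Furstenberg's $\times2,\times3$ problem \cite[Question 4]{LV} and is not decided here. We also leave Question \ref{q:embed} open for groups that are not finitely generated.

The proof produces homomorphisms $r_n:H\to H$ with finite image such that $\tau\circ r_n\to\tau$ for every character $\tau$. The same maps approximate every invariant random subgroup. In particular we never have to classify either kind of object.

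Several ingredients come from earlier work. The group $H$ is a variant of the telescope groups of Kionke and Schesler \cite{KS}, who used them to embed finitely generated residually finite amenable groups in simple amenable groups. Its amenability follows from a theorem of Juschenko, Nekrashevych and de la Salle \cite{JNS}. The division of characters into two kinds is modeled on the work of Dudko and Medynets \cite{DM}, and the commutator estimate on the double commutator lemma, used for invariant random subgroups by Zheng \cite{Zheng}. The closest stability results that we know, for subgroups of products of alternating groups, are those of Levit and Lubotzky \cite{LL} and of Dogon, Levit and Vigdorovich \cite{DLV}.

In Section \ref{sec:index} we give a negative answer to both parts of Question \ref{q:index}. One of the two examples is solvable: the wreath product $(\Z/2\Z)^2\wr BS(1,2)$ is HS-stable but has index two in a group that is not. Together with Theorem \ref{thm:main} the examples give

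\bigskip

{\bf Theorem \ref{thm:index}.} Let $G$ be a finitely generated amenable MAP group. There are finitely generated amenable groups $G\leq H_1\leq H_2\leq H_3$ with $[H_2:H_1]=[H_3:H_2]=2$ such that $H_2$ is HS-stable, while $H_1$ and $H_3$ are not.

\bigskip

So HS-stability is not an invariant of commensurability, and hence not of quasi-isometry.

\section{Preliminaries}\label{sec:prelim}

\subsection{Group preliminaries}
Groups are countable and representations are unitary. A group is \textbf{MAP} if its finite dimensional representations separate points. By Mal'cev's theorem, a finitely generated group is MAP exactly when it is residually finite.

Write $\tr$ for the normalized trace of a matrix, and put $\|T\|_2=\tr(T^*T)^{1/2}$. A group $G$ is \textbf{HS-stable} if the following holds. Whenever maps $\phi_n:G\to\mathcal U(d_n)$ satisfy $\|\phi_n(gh)-\phi_n(g)\phi_n(h)\|_2\to0$ for all $g,h$, there are representations $\pi_n:G\to\mathcal U(d_n)$ with $\|\phi_n(g)-\pi_n(g)\|_2\to0$ for all $g$. \textbf{Permutation stability} is defined in the same way, using symmetric groups and the normalized Hamming distance.

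A \textbf{trace} is a positive definite class function $\tau$ with $\tau(e)=1$, and the extreme traces are called \textbf{characters}. A conjugation invariant trace on a normal subgroup extends by zero to a trace on the whole group, its \textbf{trivial extension}. We call a trace \textbf{approximable} if it is a pointwise limit of traces $\tr\circ\pi$ with $\pi$ finite dimensional. The approximable traces form a closed convex set, so all traces are approximable once all characters are.

\begin{theorem}[{\cite[Theorems 4 and 5]{HS}}]\label{thm:HS}
An amenable group is HS-stable if and only if all of its traces are approximable. Virtually abelian groups are HS-stable.
\end{theorem}

In particular, a trace that factors through a virtually abelian quotient is approximable. Also, an amenable HS-stable group is MAP, since its regular trace is approximable.

An \textbf{invariant random subgroup} (IRS) of $G$ is a conjugation invariant probability measure on the space of subgroups of $G$. It is \textbf{co-sofic} if it is a weak* limit of IRSs supported on subgroups of finite index. Every IRS of a finitely generated group is the law of $\Stab(y)$ for a probability measure preserving action \cite{AGV}.

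\begin{theorem}[{\cite[Theorem 1.3]{BLT}}]\label{thm:BLT}
A finitely generated amenable group is permutation stable if and only if all of its IRSs are co-sofic.
\end{theorem}

Let $\Omega=\prod_{i\geq1}Z_i$ be a product of finite sets. A homeomorphism $f$ of $\Omega$ is a \textbf{prefix replacement} on $v\in Z_1\times\dots\times Z_i$ if there is a word $v'$ of the same length with $f(vw)=v'w$ for all $w$. It has \textbf{bounded type} if the number of words of length $i$ on which it is not a prefix replacement is bounded in $i$, and all but finitely many points have a prefix on which it is one. We use the following special case of \cite[Theorem 4.2]{JNS}.

\begin{theorem}\label{thm:JNS}
Let $F$ be a group generated by homeomorphisms of $\Omega$ of bounded type. If for every $\xi\in\Omega$ the group of germs at $\xi$ of the elements of $\Stab_F(\xi)$ is amenable, then $F$ is amenable.
\end{theorem}

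The next lemma lets us work with perfect groups. Reductions of this kind are known; compare \cite{KS}.

\begin{lemma}\label{lem:perfect}
Every finitely generated group $G$ embeds in a finitely generated perfect subgroup of $G^r\rtimes\Alt(r)$ for some $r$. This subgroup is residually finite, or amenable, whenever $G$ is.
\end{lemma}

\begin{proof}
Write $G/G'=\Z^k\times T$ with $T$ finite, and let $m=|T|$. Let $\lambda_1,\dots,\lambda_k:G\to\Z$ be the coordinate maps, and let $g_1,\dots,g_k\in G$ lift the standard basis of $\Z^k$. Take $r\geq\max(m+k,5)$. Let $D$ be the kernel of the homomorphism $G^r\rtimes\Alt(r)\to G/G'$ that adds up the classes of the $r$ coordinates. The map
\[
g\mapsto(\underbrace{g,\dots,g}_{m},\,g_1^{-m\lambda_1(g)},\dots,g_k^{-m\lambda_k(g)},\,e,\dots,e)
\]
embeds $G$ in $D$.

Let $S$ be a finite generating set of $G$. Let $u_{ij}(s)\in G^r$ have $s$ in place $i$ and $s^{-1}$ in place $j$, and let $D_0\leq D$ be generated by $\Alt(r)$ and the $u_{ij}(s)$ with $s\in S$. We have $[u_{12}(s),u_{13}(s')]=([s,s'],e,\dots,e)$, and conjugation by $u_{12}(s)$ conjugates the first coordinate by $s$. Hence $D_0$ contains $(G')^r$. Modulo $(G')^r$ the $u_{ij}(s)$ generate the tuples of sum zero, so $D_0=D$. Finally, $\Alt(r)$ is perfect, and $u_{ij}(s)=u_{il}(s)u_{jl}(s)^{-1}$ is a commutator because $u_{il}(s)$ and $u_{jl}(s)$ are conjugate. So $D$ is perfect. The last assertion is clear.
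\end{proof}

\subsection{Operator algebraic preliminaries}
The GNS construction attaches to a trace $\tau$ on $G$ a von Neumann algebra $M$ and a homomorphism $\pi:G\to\mathcal U(M)$ with $\pi(G)''=M$. The algebra has a faithful normal tracial state, also written $\tau$, with $\tau(\pi(g))=\tau(g)$. The trace is a character exactly when $M$ is a factor. For a subgroup $K\leq G$, the projection $p_K$ onto the $\pi(K)$-fixed vectors belongs to $M$, and it is central if $K$ is normal.

We need two ways of showing that a trace vanishes.

\begin{lemma}\label{lem:vanish}
Let $K$ be a finite group and $\pi:K\to\mathcal U(M)$ a homomorphism. For an irreducible representation $\rho$ of $K$, let $d_\rho$ be its dimension and $e_\rho\in\pi(K)''$ its isotypic projection. Suppose that $u\in M$ is a unitary, $q\in M$ is a projection, and both $u^*\pi(K)u$ and $q$ commute with $\pi(K)$. Then
\[
|\tau(uq)|^2\leq\sum_\rho d_\rho^{-2}\,\tau(qe_\rho).
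\]
\end{lemma}

\begin{proof}
Put $\pi'(a)=u^*\pi(a)u$ and $x=|K|^{-1}\sum_{a\in K}\pi'(a)\pi(a)^*$. For each $a\in K$,
\[
\tau(uq)=\tau(\pi(a)uq\pi(a)^*)=\tau(u\pi'(a)\pi(a)^*q),
\]
so $\tau(uq)=\tau(uxq)$. The commuting maps $\pi'$ and $\pi$ form a representation of $K\times K$. By Schur orthogonality, the image of $x$ in the irreducible representation $\rho'\otimes\rho$ is zero if $\rho'\neq\rho$, and is $d_\rho^{-1}$ times the flip if $\rho'=\rho$. Thus $x^*x\leq\sum_\rho d_\rho^{-2}e_\rho$. Now use $|\tau(uxq)|^2\leq\tau(qx^*xq)$.
\end{proof}

The second is standard; see also \cite{LV}.

\begin{lemma}\label{lem:abelian}
Let $\tau$ be a character of $G$ and $E$ an abelian normal subgroup. Let $\nu$ be the measure on $\widehat E$ with Fourier transform $\tau|_E$. Then $\nu$ is invariant and ergodic for $G$, and $\tau(g)=0$ whenever $\nu(\Fix g)=0$.
\end{lemma}

\begin{proof}
We have $\pi(E)''=L^\infty(\widehat E,\nu)$. Invariant sets give central projections of $M$, whence ergodicity. If $\nu(\Fix g)=0$, partition a conull set into countably many Borel sets $F$ with $gF\cap F=\emptyset$. For each of them $\tau(\pi(g)1_F)=\tau(1_F\pi(g)1_F)=0$.
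\end{proof}

\section{An overgroup built from alternating groups}\label{sec:construction}

In this section $G$ is a finitely generated, perfect, residually finite group.

\subsection{The construction}
Let $X=\{0,1,2,3\}$, and let $Y=\bigsqcup_{n\geq2}X^n$ be the set of words of length at least two. Put $\Omega=X^\N$ and $\overline Y=Y\sqcup\Omega$. For a finite word $v$, let $[v]\subseteq\overline Y$ be the set of words that begin with $v$, and let $[v]_n=[v]\cap X^n$. We give $\overline Y$ its usual compact topology: points of $Y$ are isolated, and the sets $[v]$ containing $\xi\in\Omega$ form a neighborhood base at $\xi$. The groups
\[
\Pi=\prod_{n\geq2}\Alt(X^n)\qquad\text{and}\qquad N=\bigoplus_{n\geq2}\Alt(X^n)
\]
act faithfully on $Y$. We write $h=(h_n)$ for elements of $\Pi$.

For $\alpha\in\Alt(X^k)$, let $\iota_k(\alpha)\in\Pi$ apply $\alpha$ to the first $k$ letters of every word of length at least $k$, and fix the shorter words. Put $A_k=\iota_k(\Alt(X^k))$. For a finite word $v$, let $\alpha_v\in A_{|v|+k}$ send $vuw$ to $v\alpha(u)w$ for $u\in X^k$, and fix all other words.

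Define homomorphisms $r_n:\Pi\to\Pi$ as follows. The element $r_n(h)$ acts as $h$ on words of length at most $n$, and applies $h_n$ to the first $n$ letters of longer words. Then $r_n$ is the identity on $A_k$ for $k\leq n$ and is trivial on $A_k$ for $k>n$. Note that $\iota_n(\alpha)\iota_{n+1}(\alpha\times\mathrm{id})^{-1}$ acts as $\alpha$ on $X^n$ and fixes all other words. It follows that
\[
r_n(\Pi)=\la A_2,\dots,A_n\ra\cong\prod_{k=2}^n\Alt(X^k).
\]
These finite groups increase with $n$. Their union $A$ contains $N$, and $r_n(h)=h$ for $h\in A$ and all large $n$.

Choose homomorphisms $\rho_i:G\to\Alt(X^{m_i})$, with $m_i\geq2$, so that each $g\neq e$ lies in only finitely many of their kernels. Put $k_1=2$ and $k_{i+1}=k_i+1+m_i$. Let
\[
P=\Alt(\{1,2\}\times X)\leq\Alt(X^2)\qquad\text{and}\qquad\Sigma=P\times G.
\]
The group $\Sigma$ is finitely generated and perfect.

\begin{definition}\label{def:H}
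For $\sigma=(\alpha,g)\in\Sigma$ set
\begin{equation}\label{eq:spinal}
\tilde\sigma=\prod_{j\geq0}\alpha_{0^j}\ \prod_{i\geq1}\rho_i(g)_{0^{k_i}3}\in\Pi .
\end{equation}
Let $H\leq\Pi$ be the group generated by $A_2$ and all $\tilde\sigma$ with $\sigma\in\Sigma$.
\end{definition}

The factors in \eqref{eq:spinal} are supported in the pairwise disjoint sets $[0^j1]\cup[0^j2]$ and $[0^{k_i}3]$. So the product makes sense, and $\sigma\mapsto\tilde\sigma$ is an injective homomorphism. Thus $H$ is a finitely generated residually finite group containing $G$.

\begin{lemma}\label{lem:generate}
$A\leq H$. In particular each $r_n$ maps $H$ onto a finite subgroup of $H$.
\end{lemma}

\begin{proof}
Suppose that $A_2,\dots,A_k\leq H$. For $\alpha\in P$ and $j\leq k-2$ we have $\alpha_{0^j}\in A_{j+2}\leq H$. Hence $H$ contains
\[
T(\alpha)=\prod_{j\geq k-1}\alpha_{0^j}=\alpha_{0^{k-1}}T'(\alpha),
\]
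where $T'(\alpha)$ is supported in $[0^k]$. Choose $c\in A_k$ that fixes the words $0^{k-1}1$ and $0^{k-1}2$ and sends $0^k$ to $0^{k-1}3$. For $\beta\in P$ we get $cT(\beta)c^{-1}=\beta_{0^{k-1}}\,cT'(\beta)c^{-1}$, and the last factor is supported in $[0^{k-1}3]$. Therefore
\[
[T(\alpha),cT(\beta)c^{-1}]=[\alpha,\beta]_{0^{k-1}}.
\]
As $P$ is perfect, $H$ contains $\iota_{k+1}(\Alt(\{u,u'\}\times X))$ for $u=0^{k-1}1$ and $u'=0^{k-1}2$. Conjugating by $A_k$ gives the same for all distinct $u,u'\in X^k$. These groups generate $A_{k+1}$.
\end{proof}

If $n=k_i$ for some $i$, we can split \eqref{eq:spinal} as
\begin{equation}\label{eq:split}
\tilde\sigma=r_n(\tilde\sigma)\,\theta_n(\sigma),\qquad
\theta_n(\sigma)=\prod_{j\geq n-1}\alpha_{0^j}\ \prod_{l\geq i}\rho_l(g)_{0^{k_l}3}.
\end{equation}
Here $\theta_n:\Sigma\to H$ is a homomorphism. Its values fix all words of length at most $n$ and are supported in $[0^{n-1}]$.

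\subsection{Germs and amenability}
Elements of $A$ extend to homeomorphisms of $\overline Y$. An element of $A$ that fixes $\xi\in\Omega$ is the identity near $\xi$, since on long words it only permutes prefixes of a fixed length. Each $\tilde\sigma$ preserves every set $[0^j]$, and near any point of $\Omega$ other than $0^\infty$ it agrees with an element of $A$. So $\tilde\sigma$ also extends to a homeomorphism, which fixes $0^\infty$. Since $Y$ is dense, $H$ acts on $\overline Y$.

\begin{lemma}\label{lem:germs}
Let $h\in H$ and $\xi\in\Omega$. On a neighborhood of $\xi$ in $\overline Y$, the element $h$ agrees either with an element of $A$, or with $b\tilde\sigma a$ where $a,b\in A$, $\sigma\in\Sigma$ and $a\xi=0^\infty$.
\end{lemma}

\begin{proof}
We use induction on the length of $h$ as a word in the generators. Multiplying $h$ on the left by an element of $A_2$ preserves both forms. So does multiplying by $\tilde\sigma'$ if $h\xi\neq0^\infty$. Suppose that $h\xi=0^\infty$. If $h$ has the first form, then $\tilde\sigma'h$ has the second. If $h$ has the second form, then $b$ fixes $0^\infty$ and is the identity near it. So $\tilde\sigma'h$ agrees with $\widetilde{\sigma'\sigma}\,a$ near $\xi$.
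\end{proof}

\begin{proposition}\label{prop:structure}
\leavevmode
\begin{enumerate}
\item For every $h\in H\setminus N$ there is a word $v\in Y$ with $h[v]\cap[v]=\emptyset$.
\item If $G$ is amenable, then $H$ is amenable.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $h$ fixes $\xi\in\Omega$, and apply Lemma \ref{lem:germs}. In the first case $h$ is the identity near $\xi$. In the second case $ba$ fixes $\xi$, so $h$ agrees with $a^{-1}\tilde\sigma a$ near $\xi$. The germ of $a$ at $\xi$ is determined by the condition $a\xi=0^\infty$. Moreover, by the choice of the $\rho_i$, the element $\tilde\sigma$ is trivial on a neighborhood of $0^\infty$ in $\Omega$ only if $\sigma=e$. This has two consequences.

First, if $h$ fixes $\Omega$ pointwise, then it is the identity on a neighborhood of $\Omega$ in $\overline Y$. The complement of such a neighborhood is finite, so $h\in N$. Any $h\notin N$ therefore moves a point of $\Omega$, and (1) follows by continuity.

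Second, $F=H/N$ acts faithfully on $\Omega$, and the group of germs of each point stabilizer embeds in $\Sigma$. Group the letters into blocks ending at the positions $k_1,k_2,\dots$, so that $\Omega$ is a product as in Theorem \ref{thm:JNS}. By \eqref{eq:split}, for $n=k_i$ the map $\tilde\sigma$ is a prefix replacement on every word of length $n$ outside the four element set $[0^{n-1}]_n$. Also, $0^\infty$ is its only possible exceptional point. So the generators of $F$ have bounded type. If $G$ is amenable then so is $\Sigma$, and $F$ is amenable by Theorem \ref{thm:JNS}. Since $N$ is locally finite, (2) follows.
\end{proof}

\section{Stability of the overgroup}\label{sec:stability}

We keep the group $H$ of Definition \ref{def:H}. \emph{In this section, limits as $n\to\infty$ are taken along the sequence $k_1,k_2,\dots$}

\subsection{Two kinds of traces}
For $n\geq3$, let $C_n\subseteq A_n$ consist of the elements $\iota_n(\alpha)$ where $\alpha$ is a product of four disjoint transpositions. This is a single conjugacy class of $A_n$, so a trace $\tau$ takes a single real value $\tau(C_n)$ on it.

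For $v\in Y$ and $n\geq m\geq|v|+2$, put
\[
A_n(v)=\iota_n(\Alt([v]_n)),\qquad B_m(v)=\la A_l(v):l\geq m\ra .
\]
The group $B_m(v)$ is supported in $[v]$. It is the increasing union of the finite groups
\[
B_{m,n}(v)=\la A_m(v),\dots,A_n(v)\ra\cong\prod_{l=m}^n\Alt([v]_l).
\]

\begin{definition}
A trace $\tau$ on $H$ is \textbf{of the first kind} if $\tau(C_n)\to1$. It is \textbf{of the second kind} if $p_{B_m(v)}=0$ in its GNS representation for all $v$ and $m$.
\end{definition}

\begin{lemma}\label{lem:first}
If $\tau$ is of the first kind, then $\|\pi(r_n(h))-\pi(h)\|_2\to0$ for every $h\in H$.
\end{lemma}

\begin{proof}
Since $r_n$ is a homomorphism that fixes $A_2$, it is enough by \eqref{eq:split} to prove that $\|\pi(\theta_n(\sigma))-1\|_2\to0$ for $\sigma\in\Sigma$. Let $c\in C_n$ exchange the words $0^{n-1}y$ and $1^{n-1}y$ for each $y\in X$. If $f,f'\in\theta_n(\Sigma)$, then $cfc^{-1}$ and $f'$ have disjoint supports, so they commute. Hence
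\[
\|\pi([f,f'])-1\|_2\leq2\|\pi(f)-\pi(cfc^{-1})\|_2\leq4\|\pi(c)-1\|_2=4\sqrt{2-2\tau(C_n)}.
\]
As $\Sigma$ is perfect, $\sigma$ is a product of some number $\ell$ of commutators. Then $\theta_n(\sigma)$ is a product of $\ell$ commutators as above, and $\ell$ does not depend on $n$.
\end{proof}

\begin{lemma}\label{lem:second}
If $\tau$ is of the second kind and $h\in H\setminus N$, then $\tau(h)=0$, and $\tau(r_n(h))=0$ for all large $n$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:structure} there is $v$ with $h[v]\cap[v]=\emptyset$. By the definition of $r_n$, also $r_n(h)[v]\cap[v]=\emptyset$ when $n\geq|v|$. So it suffices to show that $\tau(f)=0$ for each $f\in H$ with $f[v]\cap[v]=\emptyset$.

For such an $f$, the groups $K=B_{m,l}(v)$ and $f^{-1}Kf$ commute. A nontrivial irreducible representation of $K$ has dimension at least $d=4^{m-|v|}-1$. Lemma \ref{lem:vanish} with $q=1$ gives
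\[
|\tau(f)|^2\leq\tau(p_K)+d^{-2}.
\]
As $l\to\infty$ the projections $p_K$ decrease to $p_{B_m(v)}=0$. Now let $m\to\infty$.
\end{proof}

We next show that the traces we care about are of one kind or the other. The same averaging argument works for characters and for ergodic actions.

\begin{lemma}\label{lem:average}
Let $H$ act unitarily on a Hilbert space whose invariant vectors are the multiples of a unit vector $\mathbf 1$. Let $(\eta_g)_{g\in H}$ be vectors of norm at most one with $h\eta_g=\eta_{hgh^{-1}}$. Fix $v\in Y$. Let $z_n$ be the average of $\eta_c$ over $c\in C_n$, and let $z_n^v$ be the average over $c\in C_n\cap A_n(v)$. Then
\[
z_n^v-\la z_n,\mathbf 1\ra\mathbf 1\to0\quad\text{weakly}.
\]
\end{lemma}

\begin{proof}
All pairs $(c,c')$ of elements of $C_n$ with disjoint supports are conjugate under $A_n$. So $\la\eta_c,\eta_{c'}\ra$ takes one value $\kappa_n$ on these pairs. Draw $c$ and $c'$ independently and uniformly, each from either $C_n$ or $C_n\cap A_n(v)$. Their supports are disjoint with probability tending to one. Thus each of the four inner products formed from $z_n$ and $z_n^v$ is $\kappa_n+o(1)$, and $\|z_n-z_n^v\|\to0$.

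The group $r_n(H)$ normalizes $C_n$, so it fixes $z_n$. The element $\theta_n(\sigma)$ commutes with every $c\in C_n$ that fixes the four words of $[0^{n-1}]_n$. This excludes a proportion of at most $32\cdot4^{-n}$ of $C_n$. By \eqref{eq:split} we get $\|hz_n-z_n\|\to0$ for every generator $h$ of $H$. A weak cluster point of $z_n-\la z_n,\mathbf 1\ra\mathbf 1$ is therefore invariant and orthogonal to $\mathbf 1$, so it is zero.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Let $\tau$ be either a character of $H$, or the trace $\tau(h)=\nu(\Fix h)$ of an ergodic probability measure preserving action of $H$ on $(Z,\nu)$. Then $\tau$ is of the first kind or of the second kind.
\end{proposition}

\begin{proof}
Let $\tau$ be a character that is not of the second kind, so that $p=p_{B_m(v)}\neq0$ for some $v$ and $m$. Let $H$ act on $L^2(M,\tau)$ by conjugation. Since $M$ is a factor, Lemma \ref{lem:average} applies with $\eta_g=\pi(g)$. We have $\la z_n,\mathbf 1\ra=\tau(C_n)$, and $\la z_n^v,p\ra=\tau(p)$ for $n\geq m$. Hence $\tau(p)(1-\tau(C_n))\to0$, and $\tau$ is of the first kind.

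Now consider an ergodic action. Let $Z_{v,m}$ be the set of points fixed by all of $B_m(v)$. Suppose that $\nu(Z_{v,m})>0$ for some $v$ and $m$. Apply Lemma \ref{lem:average} to $\eta_g=1_{\Fix g}\in L^2(Z,\nu)$ and pair with $1_{Z_{v,m}}$. This gives $\nu(Z_{v,m})(1-\tau(C_n))\to0$, so $\tau$ is of the first kind.

Suppose instead that all the sets $Z_{v,m}$ are null. If the orbit $B_m(v)y$ is finite, then the simple groups $A_l(v)$ act trivially on it for all large $l$. So $y\in Z_{v,m'}$ for some $m'$. Thus almost every $B_m(v)$-orbit is infinite. For $K=B_{m,l}(v)$ we have
\[
\tau(p_K)=\frac1{|K|}\sum_{a\in K}\nu(\Fix a)=\int_Z\frac{d\nu(y)}{|Ky|},
\]
and this tends to zero as $l\to\infty$. So $\tau$ is of the second kind.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:general}
Every finitely generated residually finite group $G$ embeds in a finitely generated residually finite group $H$ such that every trace on $H$ is approximable and every IRS of $H$ is co-sofic. If $G$ is amenable, then so is $H$.
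\end{theorem}

\begin{proof}
By Lemma \ref{lem:perfect} we may assume that $G$ is perfect. Take $H$ as in Definition \ref{def:H}. The statement on amenability is Proposition \ref{prop:structure}.

Let $\tau$ be a character of $H$. Then $\tau(r_n(h))\to\tau(h)$ for every $h\in H$. Indeed, $r_n(h)=h$ for $h\in N$ and large $n$, and for $h\notin N$ we combine Proposition \ref{prop:dichotomy} with Lemmas \ref{lem:first} and \ref{lem:second}. Each $\tau\circ r_n$ is a trace that factors through a finite group. So $\tau$ is approximable, and hence so is every trace.

The co-sofic IRSs form a closed convex set. By ergodic decomposition it is therefore enough to treat the law of $\Stab(y)$ for an ergodic action on $(Z,\nu)$. We claim that
\begin{equation}\label{eq:fix}
\nu\big(\Fix h\,\triangle\,\Fix r_n(h)\big)\to0\qquad\text{for all }h\in H.
\end{equation}
This is clear for $h\in N$. Let $h\notin N$ and put $\tau(g)=\nu(\Fix g)$. If $\tau$ is of the first kind, then $\tau(h^{-1}r_n(h))\to1$ by Lemma \ref{lem:first}. This says that $hy=r_n(h)y$ with probability tending to one. If $\tau$ is of the second kind, then both sets in \eqref{eq:fix} are null for large $n$, by Lemma \ref{lem:second}. This proves the claim.

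Put $S_n(y)=r_n^{-1}(\Stab(y))$. This subgroup contains $\ker r_n$, so it has finite index in $H$. Its law is an IRS, because $hS_n(y)h^{-1}=S_n(r_n(h)y)$. By \eqref{eq:fix}, on any given finite subset of $H$ the groups $S_n(y)$ and $\Stab(y)$ agree with probability tending to one. So the law of $\Stab(y)$ is co-sofic.
\end{proof}

\begin{theorem}\label{thm:main}
For a finitely generated group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is amenable and MAP.
\item $G$ embeds in an amenable HS-stable group.
\item $G$ embeds in a finitely generated amenable group that is both HS-stable and permutation stable.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then $G$ is residually finite, and (3) follows from Theorems \ref{thm:general}, \ref{thm:HS} and \ref{thm:BLT}. Clearly (3) implies (2). Finally (2) implies (1), since amenable HS-stable groups are MAP and both properties in (1) pass to subgroups.
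\end{proof}

\section{Finite index subgroups and extensions}\label{sec:index}

\subsection{An HS-stable group with an unstable subgroup of index two}
Let $\Lambda=\la t\ra\times\la s\ra\cong\Z\times\Z/2\Z$. For $j\geq1$ put $\Lambda_j=\la t^{3^j}s\ra$. These subgroups strictly decrease and have trivial intersection. The set
\[
I_j=\{t^i,\ t^is:\ |i|\leq(3^j-1)/2\}
\]
is a transversal for $\Lambda_j$. The point of this choice is that $s$ acts on each $\Lambda/\Lambda_j$ as a power of $t$.

Let $B=\Alt(5)$ and $Q_j=B^{\Lambda/\Lambda_j}$, with $\Lambda$ permuting the factors by translation. For $b\in B$ and $\lambda\in\Lambda$, let $b_\lambda\in\prod_jQ_j$ be the element whose $j$th coordinate is $b$ at $\lambda\Lambda_j$ and $e$ elsewhere. Let $K$ be the group generated by all the $b_\lambda$, and define
\[
W=K\rtimes\Lambda,\qquad W_0=K\rtimes\la t\ra .
\]
Both groups are finitely generated, and $[W:W_0]=2$. They are diagonal products of the type studied in \cite{DLV}.

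If $\mu\in\Lambda_j\setminus\Lambda_{j+1}$, then $[b_\lambda,b'_{\lambda\mu}]$ equals $[b,b']_\lambda$ in the first $j$ coordinates and is trivial in the others. Since $B$ is perfect, induction on $j$ gives $Q_j\leq K$. Hence $K$ contains the element $b_\lambda^{>l}$ obtained from $b_\lambda$ by deleting its first $l$ coordinates. Let $B_\lambda^{>l}\cong B$ be the group of these elements. For $\lambda\neq\lambda'$, the groups $B_\lambda^{>l}$ and $B_{\lambda'}^{>l}$ commute modulo $\bigoplus_{j>l}Q_j$. They commute exactly if $\lambda,\lambda'\in I_{l+1}$. So $K$ is the increasing union of the finite groups
\[
K_j=Q_1\times\dots\times Q_{j-1}\times\prod_{\lambda\in I_j}B_\lambda^{>j-1},
\]
and $K/\bigoplus_jQ_j\cong\bigoplus_\Lambda B$. In particular $W$ is amenable.

\begin{lemma}\label{lem:Wvanish}
Every character $\tau$ of $W$ either factors through a virtually abelian quotient or vanishes outside $K$.
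\end{lemma}

\begin{proof}
Assume that $\tau$ does not factor through a virtually abelian quotient. Let $g=k\lambda$ with $k\in K$ and $e\neq\lambda\in\Lambda$. We first find a countable family $(D_x)$ of copies of $B$ in $K$ with the following two properties.
\begin{enumerate}
\item The groups $\pi(D_x)$ commute with each other. Conjugation by $\pi(g)$ permutes them according to a permutation of the indices that has no fixed point.
\item View the commuting projections $1-p_{D_x}$ as events, with probabilities given by $\tau$. Almost surely infinitely many of these events occur.
\end{enumerate}

Each $p_{Q_j}$ is central, so it is $0$ or $1$. If $p_{Q_j}=0$ for infinitely many $j$, take all the simple factors of those $Q_j$ for which $p_{Q_j}=0$ and $\lambda\notin\Lambda_j$. For each such $j$, at least one event occurs almost surely.

Otherwise there is $l$ such that $\pi$ is trivial on $Q_j$ for all $j>l$. Take the groups $D_\mu=B_\mu^{>l}$ with $\mu\in\Lambda$. Then (1) holds, with the permutation $\mu\mapsto\lambda\mu$. These groups generate the kernel of $W\to(Q_1\times\dots\times Q_l)\rtimes\Lambda$. By our assumption $\pi$ is nontrivial on this kernel, so the central projection $\prod_\mu p_{D_\mu}$ is zero. The events that occur thus form an almost surely nonempty, $\Lambda$-invariant random subset of $\Lambda$. Such a subset is almost surely infinite, which gives (2).

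Color the indices with three colors, so that each index and its image under the permutation have different colors. Fix $T\in\N$ and $\varepsilon>0$. Choose a finite set $J$ of indices such that, with probability at least $1-\varepsilon$, at least $3T$ of the events indexed by $J$ occur. Split this event into disjoint events $q_1,q_2,q_3$, so that on $q_i$ at least $T$ events indexed by the $i$th color class $J_i\subseteq J$ occur.

Apply Lemma \ref{lem:vanish} to the group $B^{J_i}$, the unitary $\pi(g)$ and the projection $q_i$. If $q_ie_\rho\neq0$, then $\rho$ has at least $T$ nontrivial tensor factors, so $d_\rho\geq3^T$. Hence $|\tau(\pi(g)q_i)|\leq3^{-T}$, and $|\tau(g)|\leq3^{1-T}+\varepsilon$. It follows that $\tau(g)=0$.
\end{proof}

\begin{proposition}\label{prop:W}
The group $W$ is HS-stable, and $W_0$ is not.
\end{proposition}

\begin{proof}
For the first claim, Lemma \ref{lem:Wvanish} leaves us to approximate a trace $\tau$ that vanishes outside $K$. The projection $K\to Q_1\times\dots\times Q_j$ restricts to an isomorphism on $K_j$. Composing with the inverse gives a retraction $\phi_j:K\to K_j$. It commutes with the action of $s$, because $K_j$ is $s$-invariant. So the trace $\tau\circ\phi_j$ on $K$ is invariant under $s$. It is also invariant under $t^{3^j}s$, which acts trivially on $Q_1\times\dots\times Q_j$, and hence under $t^{3^j}$. Therefore
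\[
\tau_j(k)=3^{-j}\sum_{|i|\leq(3^j-1)/2}\tau\big(\phi_j(t^ikt^{-i})\big)
\]
is a $\Lambda$-invariant trace on $K$. Its trivial extension to $W$ factors through the virtually abelian group $(Q_1\times\dots\times Q_j)\rtimes\Lambda$, so it is approximable.

If $k\in K_l$ and $|i|\leq(3^j-3^l)/2$, then $t^ikt^{-i}\in K_j$, and the corresponding term of the sum is $\tau(k)$. Hence $\tau_j(k)\to\tau(k)$ for every $k\in K$, and $W$ is HS-stable.

Now let $\pi$ be a $d$-dimensional representation of $W_0$. A family of mutually commuting nonabelian subgroups of $\mathcal U(d)$ has at most $d^2$ members, since each member enlarges the algebra generated by the previous ones. So $\pi$ is trivial on $Q_j$ for all $j$ larger than some $l$. The groups $\pi(B_\lambda^{>l})$ then commute with each other. Each of them is conjugate under $\la t\ra$ to those with infinitely many other indices, so all of them are trivial. Thus $\pi$ factors through $(Q_1\times\dots\times Q_l)\rtimes\la t\ra$, where $t^{3^l}$ conjugates $b_e$ to $b_s$. We conclude that every approximable trace on $W_0$ satisfies $\tau(b_e)=\tau(b_s)$.

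On the other hand, $W_0$ maps onto $B\wr\la t\ra$ by killing $\bigoplus_jQ_j$ and all $b_\lambda$ with $\lambda\in s\la t\ra$. The regular trace of this quotient has $\tau(b_e)=0$ and $\tau(b_s)=1$ for $b\neq e$. So $W_0$ is not HS-stable.
\end{proof}

\subsection{An HS-stable solvable group with an unstable extension of index two}
Let $\Gamma=BS(1,2)=\ZH\rtimes\la t\ra$, written multiplicatively. Let $a$ be the element $1\in\ZH$, so that $tat^{-1}=a^2$. Put $R=\F_2[\Gamma]$ and $E=R\oplus R$, a left $\Gamma$-module. The map
\[
s(x,y)=(x+y(1+a),\,y)
\]
is a module automorphism of order two. Define
\[
V_0=E\rtimes\Gamma\cong(\Z/2\Z)^2\wr\Gamma,\qquad V=E\rtimes(\Gamma\times\la s\ra).
\]
These are finitely generated solvable groups, and $[V:V_0]=2$.

We will use Yaari's theorem \cite[Theorem 1.1]{Yaari} in its dual form: if $E'$ is a finitely generated $\Z[t,t^{-1}]$-module, then every $t$-invariant probability measure on $\widehat{E'}$ is a weak* limit of finitely supported ones.

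\begin{proposition}\label{prop:V0}
The group $V_0$ is HS-stable.
\end{proposition}

\begin{proof}
Let $\tau$ be a character of $V_0$. Let $\nu$ be the ergodic measure on the full shift $\widehat E=((\Z/2\Z)^2)^\Gamma$ given by Lemma \ref{lem:abelian}.

\emph{Case 1.} The action of $\Gamma$ on $(\widehat E,\nu)$ is essentially free. Then $\tau$ vanishes outside $E$. Since $\Gamma$ is amenable and residually finite, it has a decreasing sequence of finite index normal subgroups $\Gamma_n$, with trivial intersection, whose transversals $F_n$ can be chosen to form a F\o lner sequence \cite{Weiss}. Restrict a $\nu$-random configuration to $F_n$, extend it $\Gamma_n$-periodically, and translate by a uniformly random element of $\Gamma/\Gamma_n$. The resulting invariant measures $\nu_n$ converge to $\nu$. The trivial extension of the Fourier transform of $\nu_n$ is a trace on the finite quotient $\F_2[\Gamma/\Gamma_n]^2\rtimes\Gamma/\Gamma_n$. Pulled back to $V_0$, these traces converge to $\tau$.

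\emph{Case 2.} Some $\gamma\neq e$ has $\nu(\Fix\gamma)>0$. We may assume that $\gamma\in\ZH$. Indeed, if it is not, Poincar\'e recurrence gives $j\neq0$ such that $\Fix\gamma\cap a^j\Fix\gamma$ has positive measure. This set is fixed by $\gamma^{-1}a^j\gamma a^{-j}$, a nontrivial element of $\ZH$.

For any $d\in\ZH$ we have $\Fix d\subseteq\Fix d^2=t\Fix d$. So $\Fix d$ is invariant under $t$ up to a null set. It is also invariant under $\ZH$, hence null or conull. Let $D$ consist of the $d$ for which it is conull. This is a nontrivial subgroup of $\ZH$ that is normal in $\Gamma$, so it has finite index in $\ZH$. The group $\ZH/D$ acts essentially freely on $(\widehat E,\nu)$.

Since $\nu$ is supported on points fixed by $D$, the character $\tau$ factors through $V'=\F_2[\Gamma/D]^2\rtimes\Gamma$. This group has the abelian normal subgroup
\[
E'=\F_2[\Gamma/D]^2\times D,
\]
and $\la t\ra$ has finite index in $V'/E'=\Gamma/D$. The $\Z[t,t^{-1}]$-module $E'$ is finitely generated, and $E'/(t^m-1)E'$ is finite for $m\neq0$. Thus every $t$-periodic point of $\widehat{E'}$ has finite order. Consequently, if a trace on $V'$ induces a finitely supported measure on $\widehat{E'}$, then it is trivial on a finite index subgroup of $E'$. Such a trace factors through a virtually cyclic group and is approximable.

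Let $\nu'$ be the ergodic measure that $\tau$ induces on $\widehat{E'}$. Suppose that a nontrivial element of $\Gamma/D$ fixes a set of positive $\nu'$-measure. This element is not in $\ZH/D$, so one of its powers is $t^m$ with $m\neq0$. As $\Fix t^m$ is finite, $\nu'$ has an atom. By ergodicity it is finitely supported, and $\tau$ is approximable.

If there is no such element, then $\tau$ vanishes outside $E'$ by Lemma \ref{lem:abelian}. By Yaari's theorem, $\nu'$ is a limit of finitely supported $t$-invariant measures. Averaging over the cosets of $\la t\ra$ in $\Gamma/D$, we may take these measures to be $\Gamma/D$-invariant. The trivial extensions of their Fourier transforms are approximable and converge to $\tau$.
\end{proof}

The next argument follows the strategy of \cite{Eckhardt}. We find an element that cannot be near the identity in a finite dimensional representation unless an exact relation holds on most of the space.

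\begin{proposition}\label{prop:V}
The group $V$ is not HS-stable.
\end{proposition}

\begin{proof}
Let $b=t^{-1}at$, so that $b^2=a$ and $b\notin\la a\ra$. Put $w=(1+b,0)\in E$. We claim that every approximable trace on $V$ satisfies
\begin{equation}\label{eq:ineq}
1-\tau(w)\leq2\,(1-\tau(s)).
\end{equation}
It suffices to check this for $\tau=\tr\circ\pi$ with $\pi$ irreducible and finite dimensional. The characters of $E$ that occur in $\pi$ form one finite orbit of $\Gamma\times\la s\ra$. Since $s$ is central in this group, it fixes either none of them or all of them. In the first case $\tau(s)=0$, and \eqref{eq:ineq} holds.

In the second case each character $\psi$ in the orbit is trivial on $(s-1)E=R(1+a)\oplus0$. It is also fixed by a finite index normal subgroup $\Gamma_0$ of $\Gamma$. In $\Gamma/\Gamma_0$ the element $b$ is conjugate to its square $a$, so it has odd order and is a power of $a$. Write $b=\gamma a^j$ with $\gamma\in\Gamma_0$. Then
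\[
\psi(b,0)=\psi(a^j,0)=\psi(1,0),
\]
so $\psi(w)=1$. Hence $\tau(w)=1$, and \eqref{eq:ineq} holds again.

Now $V$ maps onto $(\F_2[\Gamma/\la a\ra]\oplus R)\rtimes\Gamma$ by killing $s$ and $(s-1)E$. The image of $w$ is nontrivial, because $b\notin\la a\ra$. The regular trace of this quotient has $\tau(s)=1$ and $\tau(w)=0$, so it violates \eqref{eq:ineq}.
\end{proof}

\subsection{Combining the examples}

\begin{theorem}\label{thm:index}
Let $G$ be a finitely generated amenable MAP group. There are finitely generated amenable groups $G\leq H_1\leq H_2\leq H_3$ with $[H_2:H_1]=[H_3:H_2]=2$ such that $H_2$ is HS-stable, while $H_1$ and $H_3$ are not.
\end{theorem}

\begin{proof}
A character of a direct product is a product of characters of the factors, and every trace on a factor extends to the product. By Theorem \ref{thm:HS}, a finite direct product of amenable groups is therefore HS-stable exactly when all of its factors are. Use Theorem \ref{thm:main} to embed $G$ in a finitely generated amenable HS-stable group $H$, and put
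\[
H_1=H\times W_0\times V_0,\qquad H_2=H\times W\times V_0,\qquad H_3=H\times W\times V.
\]
The conclusion follows from Propositions \ref{prop:W}, \ref{prop:V0} and \ref{prop:V}.
\end{proof}

\end{document}
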